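# The shape of the genealogy of a sample under heritable birth and death rates

Claude

*Autonomous unpublished manuscript*

## Abstract

Let particles split in two and die at rates that depend on time and on a heritable trait, which follows an arbitrary Markov process. Draw $k$ survivors uniformly at random. When the rates ignore the trait, the genealogy of this $k$-sample is known to have the Yule shape. Real phylogenies are less balanced, and are commonly described by Aldous' $\beta$-splitting model with $\beta$ close to $-1$. This is a Markov branching model: it splits the sample recursively, with no reference to births and deaths. We determine all Markov branching models that heritable rates can produce, and show that eight tips suffice to recognize them. Given that an $8$-sample splits into $4+4$ at its root, the shapes of its two halves are nonnegatively correlated. If they are uncorrelated, then for every $k$ the shape of the $k$-sample is $\beta$-splitting, with $-3/2\le\beta\le0$. This statement is stable under limits, and for large populations the range shrinks to $-1\le \beta\le 0$. Explicit birth–death processes attain every value in both ranges. When edge lengths are retained, only the critical tree $\beta=-1$ is left, and a condition on four tips forces it.

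*Running head.* Sample genealogies under heritable rates.

*Key words and phrases.* Beta-splitting; Markov branching model; tree balance; trait-dependent diversification; coalescent point process; incomplete sampling.

## Introduction

### Model and objective of the paper

Fix a horizon $T\in(0,\infty]$. The populations studied here obey four rules, to which we refer as $(\star)$.

- There is one particle at time $0$, whose trait may be random.
- Each particle's trait evolves as a Markov process $X$, possibly time-inhomogeneous, with Borel transition kernels and càdlàg paths in a Polish space.
- At time $t$, a particle with trait $x$ dies at rate $\mu(t,x)$ and is replaced by two daughters at rate $\lambda(t,x)$, where $\lambda,\mu$ are Borel. Both daughters start with trait $x$ and evolve independently.
- From any initial time and trait, almost surely $\int^T(\lambda+\mu)(t,X_t)\,dt<\infty$ and finitely many births occur before $T$.

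This class contains the state-dependent speciation and extinction model of [19], its versions with many, hidden or quantitative traits, and branching diffusions with space-dependent rates.

Let $N$ be the number of *extant* particles, those alive at time $T$. If $T=\infty$, these are the particles that never split or die. We always assume $P(N\ge2)>0$.

At each birth we distinguish a left and a right daughter. The tree spanned by $k$ extant particles is then oriented. It is described by its *node times* $t_1,\dots,t_{k-1}$, where $t_i$ is the time at which the ancestral lines of the $i$-th and $(i+1)$-st tips separate. Forgetting the times leaves an oriented binary tree, the *shape*. We write $\tau\vee\tau'$ for the shape with left subtree $\tau$ and right subtree $\tau'$.

A *Bernoulli sample* keeps each extant particle independently with probability $y$. A *$k$-sample* is a uniform set of $k$ extant particles, conditional on $N\ge k$, and $\Pi_k$ denotes the law of its shape.

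Lambert [15] found the law of the tree of a $k$-sample when no trait is inherited. The shape is then the Yule shape, whatever the rates. Heritable variation in rates is a standard explanation for the greater imbalance of real phylogenies [12]. Our objective is to find exactly what it can produce within the class of laws used to describe those phylogenies.

### Markov branching models

A *Markov branching model* [1] is a family $(\Pi_k)$ of laws on shapes such that
$$\Pi_k(\tau\vee\tau')=q_k(i)\,\Pi_i(\tau)\,\Pi_{k-i}(\tau')$$
when $\tau$ has $i$ tips, where $q_k$ is a symmetric law on $\{1,\dots,k-1\}$. In a *continuous-time* Markov branching model, each clade with $n\ge2$ tips also waits an independent exponential time, with parameter $\theta_n$, before it splits. Even among models that are consistent under subsampling, the possible $(q_k)$ form an infinite-dimensional family [9].

Write $(z)_n=z(z+1)\cdots(z+n-1)$. For $\beta>-2$, Aldous' *$\beta$-splitting model* $(\Pi^\beta_k)$ is defined by
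$$c_n=\frac{(\beta+2)_{n-1}}{n!},\qquad s_n=\sum_{i=1}^{n-1}c_ic_{n-i},\qquad q^\beta_n(i)=\frac{c_ic_{n-i}}{s_n}.\tag{1}$$
Note that $c_n\sim n^\beta/\Gamma(\beta+2)$. The value $\beta=0$ gives the Yule shape, and $\beta=-3/2$ gives the uniform (PDA) shape.

For $\beta=-1$ we have $c_n=1/n$ and $s_n=2h_{n-1}/n$, where $h_n=1+\dots+1/n$. The continuous-time model with this splitting rule and $\theta_n=\theta h_{n-1}$ is the *critical tree* of speed $\theta$ [3, 4].

Empirical trees typically lie between the Yule and PDA shapes, and are best fitted by $\beta\approx-1$ [2, 6]. Aldous [2] stressed that no simple stochastic model of diversification accounted for this pattern.

## The case of a Bernoulli sample

### Law of the tree

Fix $y\in(0,1]$. For a particle with trait $x$ at time $t$, let $p_n(t,x)$ be the probability that exactly $n$ of its descendants are sampled. If $E$ is a set of trees with $n$ tips, with times measured from $t$, let $p^E(t,x)$ be the probability that the sampled tree lies in $E$. We write $E\vee E'$ for the event that the two subtrees at the first node lie in $E$ and $E'$, their times being measured from that node.

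Functions of $(t,x)$ are evaluated along $X$, so $p_n(t)$ means $p_n(t,X_t)$. Let $\mathbb P$ be the law of $X$, let $(\mathcal F_t)$ be its natural filtration, and let $\mathbb E_t$ be conditional expectation given $\mathcal F_t$. Put $\kappa=\lambda+\mu-2\lambda p_0$. Then
$$p_1(t)=y\,\mathbb E_t\Big[e^{-\int_t^T\kappa}\Big],\qquad p^{E\vee E'}(t)=\mathbb E_t\int_t^Te^{-\int_t^s\kappa}\,\lambda(s)\,p^E(s)\,p^{E'}(s)\,ds,\tag{2}$$
where $s$ is the time of the first node.

To see this, follow the ancestral line common to all sampled tips, up to the first node, or up to $T$ if there is only one tip. Along any prescribed line of descent the trait is a copy of $X$. No death may occur on this line. Each earlier birth on it contributes a factor $2\lambda p_0$, since either daughter may continue the line and the other must leave no sampled descendant. Summing over the number and times of these births turns $e^{-\int(\lambda+\mu)}$ into $e^{-\int\kappa}$. This is the integral form of the likelihood equations of [19].

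By (2), $p_1>0$. Define a finite measure on trait paths, and its conditional expectations given $\mathcal F_t$, by
$$Q^y=y\,e^{-\int_0^T\kappa}\cdot\mathbb P,\qquad Q_t[f]=\frac{1}{p_1(t)}\,\mathbb E_t\Big[y\,e^{-\int_t^T\kappa}f\Big].$$
Set
$$a_t=\lambda(t)p_1(t),\qquad A_t=\int_0^ta_s\,ds,\qquad (Gf)(t)=Q_t\Big[\int_t^Tf(s)\,dA_s\Big].$$
Finally let $w^E=p^E/p_1$, $w_n=p_n/p_1$ and $S_n=\sum_{i=1}^{n-1}w_iw_{n-i}$. Then (2) becomes
$$w_1=1,\qquad w^{E\vee E'}=G\big(w^Ew^{E'}\big),\qquad w_n=GS_n\quad(n\ge2).\tag{3}$$

The next statement replaces the iid node depths of a coalescent point process by a product of positive operators. For a function $f\ge0$ of the trait path, put $K_tf=a_t\,Q_t[f]$.

**Proposition 1.**

1. *On the event that the Bernoulli sample has $n$ tips, its node times have density $Q^y[K_{t_1}\cdots K_{t_{n-1}}1]$.*
2. *For every $(y,t,x)$ there is a probability measure $\nu$ on $[0,1)$ such that $w_n(t,x)=\int u^{n-1}\nu(du)$ for all $n\geq1$. In particular,*
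$$w_2^{\,n-1}\le w_n\le w_2\le1\qquad(n\ge2).\tag{4}$$

*Proof.* Let $D_s(t_1,\dots,t_m)$ be the density of the node times for the process started from $(s,X_s)$, divided by $p_1(s)$, with $D_s(\emptyset)=1$. If $t_j$ is the smallest node time, the decomposition leading to (3) gives
$$D_s(t_1,\dots,t_m)=Q_s\big[a_{t_j}\,D_{t_j}(t_1,\dots,t_{j-1})\,D_{t_j}(t_{j+1},\dots,t_m)\big].$$
The quantity $Q_s[K_{t_1}\cdots K_{t_m}1]$ obeys the same recursion. Indeed, $K_{t_j}\cdots K_{t_m}1$ is $\mathcal F_{t_j}$-measurable, so it factors out of $K_{t_1},\dots,K_{t_{j-1}}$. This proves part 1.

For part 2, restart the process so that $(t,x)$ is its initial point. With $K=\int K_s\,ds$, part 1 gives $p_n=Q^y[K^{n-1}1]$. For $f,g\ge0$, the expression
$$Q^y[f\,Kg]=\int Q^y\big[a_s\,Q_s[f]\,Q_s[g]\big]\,ds$$
is symmetric in $f$ and $g$. Hence, for $i,j\ge0$,
$$p_{i+j+1}=Q^y\big[K^i1\cdot K^j1\big],\qquad p_{i+j+2}=\int Q^y\big[a_s\,Q_s[K^i1]\,Q_s[K^j1]\big]\,ds .$$
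Both Hankel matrices are Gram matrices with finite entries, so they are positive semidefinite. By Stieltjes' theorem, $(p_{n+1})_{n\ge0}$ is the moment sequence of a measure on $[0,\infty)$. That measure is carried by $[0,1)$, because $\sum p_n\le1$. Dividing by $p_1$ gives $\nu$. ∎

Taking $y=1$ shows that $P(N=n)>0$ for every $n\geq 1$, so every $\Pi_k$ is well defined.

**Lemma 2.** *Fix $y$ and start the process from $(s,x)$. Suppose that for $Q_s\otimes dA_t$-almost every path and time $t>s$, there is $\rho_t\ge0$ such that $w_n(t)=c_n\rho_t^{\,n-1}$ for all $n$. Then, conditional on having $n$ tips, the Bernoulli sample has shape law $\Pi^\beta_n$.*

*If moreover $\beta=-1$ and $a_t=\theta w_2(t)$ holds $Q_s\otimes dt$-almost everywhere, then its tree is the critical tree of speed $\theta$.*

*Proof.* By Fubini's theorem and the Markov property, almost every later point $(t,X_t)$ satisfies the same hypotheses. We argue by induction on $n$. By (3), a first node at time $t$ with sizes $(i,n-i)$ has weight
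$$Q_s[a_tw_i(t)w_{n-i}(t)]\,dt=q_n^\beta(i)\,Q_s[a_tS_n(t)]\,dt .$$
Given the time, the trait and the sizes at this node, the two subtrees are independent, with the laws given by the induction hypothesis. The first claim follows.

Under the second hypothesis, $a_tS_n(t)=\theta h_{n-1}w_n(t)$ almost everywhere. Where $a_t>0$ this follows from (1), and where $a_t=0$ both sides vanish by (4). Therefore
$$\psi(t):=Q_s[w_n(t)]=\int_t^TQ_s[a_uS_n(u)]\,du$$
satisfies $\psi'=-\theta h_{n-1}\psi$. The time of the first node has density $-\psi'/\psi(s)$, so the waiting time is exponential with parameter $\theta h_{n-1}$. ∎

### A solvable family

Fix $\beta\in[-3/2,0]$. Let $V$ have the $\mathrm{Beta}(2\beta+3,-\beta)$ law, with $V=0$ if $\beta=-3/2$ and $V=1$ if $\beta=0$. Put
$$\Phi(m)=\frac2{\beta+2}\,E\big[1+V+\dots+V^{m-1}\big].$$
The trait is a *turnover rate* $R_t$, started from $r>0$.

- If $\beta<0$, it is multiplied by a factor in $dv$ at rate $\frac{2}{\beta+2}\,\frac{P(V\in dv)}{1-v}$.
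- If $\beta=0$, then $R_t=re^{-t}$.

Thus $-\log (R/r)$ is a possibly killed subordinator, and $E[R_t^m]=r^me^{-\Phi(m)t}$. We take $T=\infty$ and $\lambda=\mu=R$. For $\beta=-1$, this says that the common birth and death rate of a lineage loses a fraction $z\in(0,1)$ of its value at rate $2\,dz/z$.

**Proposition 3.** *This process satisfies $(\star)$, and for $n\ge1$,*
$$p_n(t,r)=y\,c_n\,(yr)^{n-1}(1+yr)^{-n-\beta-1}.\tag{5}$$
*For every $y\in(0,1]$, the Bernoulli sample conditioned to have $n$ tips has shape law $\Pi_n^\beta$. If $\beta=-1$, its tree is the critical tree of speed $2$.*

*Proof.* For $\beta\neq-1$ we have $C(z):=\sum_{n\geq 1} c_nz^n=\big((1-z)^{-\beta-1}-1\big)/(\beta+1)$. Squaring gives
$$\frac{s_{m+1}}{c_{m+1}}=\frac2{\beta+1}\left(\frac{(2\beta+3)_m}{(\beta+2)_m}-1\right).$$
The right side vanishes at $m=0$, and its increments are $2(2\beta+3)_m/(\beta+2)_{m+1}=\frac2{\beta+2}E[V^m]$. Hence
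$$s_n=\Phi(n-1)\,c_n,\tag{6}$$
and this extends to $\beta=-1$ by continuity.

Since $\lambda=\mu$, summing over lines of descent shows that the expected number of births during $dt$ from particles with trait in $dx$ is $x\,P(R_t\in dx)\,dt$. The total is $r/\Phi(1)<\infty$, which gives $(\star)$. The same summation gives $E[N]=1$.

Let $e_k(r)=E\binom Nk$. Sorting sets of $k\ge2$ extant particles by their first node gives
$$e_k(r)=\int_0^\infty E\Big[R_t\sum_{i=1}^{k-1}e_i(R_t)\,e_{k-i}(R_t)\Big]dt .$$
By (6) and induction, $e_k(r)=c_kr^{k-1}$. The size of the Bernoulli sample therefore has generating function $z\mapsto1+C(yr(z-1))/r$, whose expansion is (5).

In particular $w_n=c_n\rho^{n-1}$ with $\rho=yR/(1+yR)$. When $\beta=-1$ we also have $a=Rp_1=\rho=2w_2$. Lemma 2 completes the proof. ∎

## The case of a $k$-sample

### Law of the tree seen from its first node

We use Lambert's representation of a $k$-sample as a mixture of Bernoulli samples with mixing measure $dy/y$ [15]; see also [13]. Since $k\binom nk\int_0^1y^{k-1}(1-y)^{n-k}dy=1$ for $n\ge k$, every set $E$ of trees with $k$ tips satisfies
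$$P(N\ge k,\ \text{the $k$-sample lies in }E)=k\int_0^1\mathbb E\big[p^E(0)\big]\,\frac{dy}y .\tag{7}$$

From now on $y$ is an additional $\mathcal F_0$-measurable coordinate. Put
$$Z_k=\frac{P(N\ge k)}k,\qquad Q(dy,dX)=\frac{dy}{y}\,Q^y(dX),\qquad M(dy,dX,dt)=\frac1{Z_2}\,Q(dy,dX)\,a_t\,dt .$$
By (3) and (7), if $E$ and $E'$ are sets of trees with $i$ and $k-i$ tips, then
$$\int w^Ew^{E'}\,dM=\frac{Z_k}{Z_2}\,P(\text{the $k$-sample lies in }E\vee E'\mid N\ge k).\tag{8}$$
The coordinate $t$ is the time of the first node. The case $k=2$ shows that $M$ is a probability measure, and we write $\|\cdot\|_p$ for the norm of $L^p(M)$.

By (8), (4) and Jensen's inequality,
$$\eta:=\int w_2\,dM=\tfrac13P(N\ge3\mid N\ge2)>0,\qquad\int w_iw_{k-i}\,dM\ge\eta^{k-2}.\tag{9}$$
So both $Z_k/Z_2$ and the probability of any given pair of sizes at the first node are at least $\eta^{k-2}$.

Let $\mathsf B$ be the balanced shape with four tips, made of two cherries. Condition an $8$-sample to split into $4+4$ at its first node, and define
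$$b=P(\text{the left half has shape }\mathsf B),\qquad \delta=P(\text{both halves have shape }\mathsf B)-b^2 .$$
By (8),
$$\delta=\frac{\|w^{\mathsf B}-b\,w_4\|_2^2}{\|w_4\|_2^2}\ \ge 0.\tag{10}$$

### Main result

A sequence of processes is called a *large-population sequence* if $P(N\ge k\mid N\ge2)\to1$ for every $k$.

**Theorem 4.**

1. *For a process satisfying $(\star)$, the following are equivalent:*
   - *$\delta=0$;*
   - *$(\Pi_k)$ is a Markov branching model;*
   - *there is $\beta\in[-3/2,0]$ such that $\Pi_k=\Pi_k^\beta$ for all $k$.*
2. *Consider a sequence of such processes with $\liminf P(N\ge3\mid N\ge2)>0$ and $\delta\to0$. Every subsequence has a further subsequence along which $\Pi_k\to\Pi_k^\beta$ for all $k$, for some $\beta\in[-3/2,0]$. For a large-population sequence, $\beta\in[-1,0]$.*

**Theorem 5.** *Suppose that in a $4$-sample conditioned to have shape $\mathsf B$, the two edges from the first node to the cherries have independent exponential lengths with parameter $\theta$. Then for every $k\ge2$, the first node of the $k$-sample splits it according to $q_k^{\beta}$ with $\beta=-1$. Given this split, the two subtrees are independent critical trees of speed $\theta$.*

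Together with Proposition 3, these theorems give three complete lists.

**Corollary 6.**

1. *A Markov branching model is the family of sample shapes of some process satisfying $(\star)$ if and only if it is $\beta$-splitting with $-3/2\le\beta\le0$.*
2. *It is the limit of the sample shapes along some large-population sequence if and only if it is $\beta$-splitting with $-1\le\beta\le0$.*
3. *A continuous-time Markov branching model is the family of sample trees of some process satisfying $(\star)$ if and only if it is a critical tree.*

The next consequence explains why the solvable family runs for an infinite time.

**Corollary 7.** *If $\lambda$ is bounded, $T<\infty$ and $\delta=0$, then every $\Pi_k$ is the Yule law.*

The proofs rest on two lemmas. By (3), $w^{\mathsf B}-bw_4=Gf$, where
$$f:=w_2^2-bS_4=(1-b)\,w_2^2-2b\,w_3 .$$
The first lemma inverts $G$ on this function, with a bound that does not depend on the process.

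**Lemma 8.** $\|f\|_1\le6\,\delta^{1/4}$.

*Proof.* For $\alpha>0$ and bounded adapted $g$, put
$$(Ug)(t)=Q_t\Big[\int_t^T\alpha e^{-\alpha(A_s-A_t)}g(s)\,dA_s\Big].$$
Then $U1\le1$. Exchanging the order of integration gives two identities:
$$\int Ug\,dM=\int g\,(1-e^{-\alpha A})\,dM,\qquad Gg-UGg=\alpha^{-1}Ug .\tag{11}$$
The first shows that $U$ is a contraction of $L^1(M)$. The second, with (10) and $w_4\le 1$, then gives
$$\|Uf\|_1\le2\alpha\|Gf\|_1\le2\alpha\sqrt\delta .$$

It remains to compare $Uf$ with $f$. Since $w_2=G1$ and $w_3=G(2w_2)$, (11) yields
$$0\le w_2-Uw_2\le1/\alpha,\qquad0\le w_3-Uw_3\le2/\alpha .$$
By the Cauchy–Schwarz inequality, $U(w_2^2)\ge(Uw_2)^2\ge w_2^2-2/\alpha$. So the function $U(w_2^2)-w_2^2$ is bounded below by $-2/\alpha$, and its integral is nonpositive by (11). Its $L^1$ norm is therefore at most $4/\alpha$.

It follows that $\|Uf-f\|_1\le4(1-b)/\alpha+4b/\alpha=4/\alpha$. Hence $\|f\|_1\le2\alpha\sqrt\delta+4/\alpha$, and we optimize over $\alpha$. ∎

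The second lemma transfers estimates from one sampling probability to smaller ones.

**Lemma 9.** *The measure $M$ is equivalent to $dy\otimes\lambda(t,X_t)\,\mathbb P(dX)\,dt$. For Borel $F\ge0$ and $\sigma\in(0,1)$,*
$$\int F(\sigma y,t,X_t)\,dM\le\sigma^{-2}\int F(y,t,X_t)\,dM .$$

*Proof.* The equivalence holds because $p_1$ and $e^{-\int\kappa}$ are positive and finite. By (2),
$$Z_2\int F\,dM=\int_0^1\frac{dy}y\int_0^T\mathbb E\Big[e^{-\int_0^t\kappa}\,\lambda(t)\,p_1(t)^2\,F(y,t,X_t)\Big]dt .$$
Replacing $y$ by $\sigma y$ increases $p_0$, and hence increases $e^{-\int_0^t\kappa}$. It multiplies $p_1$ by at least $\sigma$, since $p_1$ is a mixture of the functions $ny(1-y)^{n-1}$. So the weight at $y$ is at most $\sigma^{-2}$ times the weight at $\sigma y$. We conclude by the invariance of $dy/y$ under scaling. ∎

*Proof of Theorem 4.* In part 1, the third statement implies the second, and the second implies the first. The remaining implication is part 2 for a constant sequence, so we prove part 2.

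Under $M$, the sequence $(w_n)$ is a random element of the compact space $[0,1]^{\mathbb N}$. Pass to a subsequence along which it converges in law to some $(W_n)$, and along which $b$ converges to a limit, still denoted $b$. By (4) and (9),
$$W_1=1,\qquad W_3\ge W_2^2,\qquad P(W_2>0)>0 .$$

*Step 1: the limiting weights.* Let $g(z)=\sum_{n\ge1} w_nz^n$, so that $g'\ge1$ on $[0,1)$. A Bernoulli sample with probability $\sigma y$ is a thinning of one with probability $y$. Its size is therefore $n\ge1$ with probability $p_1\sigma^ng^{(n)}(1-\sigma)/n!$. Consequently, the value of $f$ at sampling probability $\sigma y$ is
$$\frac{\sigma^2}{12}\cdot\frac{3(1-b)\,g''(z)^2-4b\,g'(z)\,g'''(z)}{g'(z)^2},\qquad z=1-\sigma .$$
For fixed $\sigma$, this is a bounded continuous function of $b$ and $(w_n)$. By Lemmas 8 and 9, it tends to $0$ in $L^1(M)$.

Apply this to every rational $\sigma$. Almost surely, the limiting series $g(z)=\sum W_nz^n$ solves
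$$3(1-b)\,(g'')^2=4b\,g'g'''\qquad\text{on }[0,1).\tag{12}$$
At $z=0$ this reads $(1-b)W_2^2=2bW_3$. On the event $\{W_2>0\}$, it forces $0<b\le1/3$. There is thus a unique $\beta\in(-2,0]$ such that
$$b=\frac{3(\beta+2)}{7\beta+18}.$$
In terms of $v=g''/g'$, equation (12) becomes $v'=v^2/(\beta+2)$. So $g'(z)=(1-\rho z)^{-\beta-2}$ for some random $\rho\geq0$, that is,
$$W_n=c_n\rho^{n-1}\qquad(n\ge1).\tag{13}$$
Here $\rho\le1$, because $W_n\le1$ for all $n$, and $P(\rho>0)>0$.

*Step 2: the range of $\beta$.* The Cauchy–Schwarz inequality for the positive kernel $G$ gives
$$w_3^2=4\,(Gw_2)^2\le4\,(G1)\,G(w_2^2)=4\,w_2\,w^{\mathsf B}.$$
By (10), this passes to the limit as $W_3^2\le4b\,W_2W_4$. By (13), $c_3^2\le4b\,c_2c_4$, which simplifies to
$$(2\beta+3)(\beta+6)\ge0 .$$
Hence $\beta\ge-3/2$.

For a large-population sequence, (8) gives $\int S_n\,dM=Z_n/Z_2\to2/n$. Therefore
$$2/n=s_n\,E[\rho^{n-2}]\le s_n\qquad(n\ge2).$$
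If $\beta<-1$, then $(c_n)$ is decreasing and summable, so $s_n\le2c_{\lfloor n/2\rfloor}\sum_ic_i=o(1/n)$. This is a contradiction, so $\beta\ge-1$.

*Step 3: the shapes.* For a shape $\tau=\tau'\vee\tau''$ with $n$ tips, put $\Delta^\tau=w^{\tau'}w^{\tau''}-\Pi_n^\beta(\tau)S_n$, so that $|\Delta^\tau|\le n$. By (3) and (8),
$$w^\tau-\Pi^\beta_n(\tau)\,w_n=G\Delta^\tau,\qquad\frac{Z_n}{Z_2}\big(\Pi_n(\tau)-\Pi_n^\beta(\tau)\big)=\int\Delta^\tau dM .\tag{14}$$
Fubini's theorem gives
$$\int A^2\,dM=\frac{Q[A_T^3]}{3Z_2}=2\int G(G1)\,dM\le2,$$
and hence
$$\|G\Delta^\tau\|_1\le\int|\Delta^\tau|\,A\,dM\le\sqrt2\,\|\Delta^\tau\|_2 .$$

We show by induction on $n$ that $\|\Delta^\tau\|_2\to0$. Let $\tau'$ have $i$ tips. By the induction hypothesis and the last two displays with (14), both $w^{\tau'}-\Pi^\beta_i(\tau')w_i$ and $w^{\tau''}-\Pi^\beta_{n-i}(\tau'')w_{n-i}$ tend to $0$ in probability. (They vanish identically for a single tip.) By (13), so does $w_iw_{n-i}-q_n^\beta(i)S_n$. Hence $\Delta^\tau\to0$ in probability, and in $L^2$ by boundedness.

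Finally, $Z_n/Z_2$ is bounded below by (9). So (14) gives $\Pi_n(\tau)\to\Pi_n^\beta(\tau)$. ∎

*Proof of Theorem 5.* Let $E_\varepsilon$ be the set of two-tip trees whose node occurs within time $\varepsilon$ of the start. Extending $a$ by $0$ after $T$, we have $w^{E_\varepsilon}(s)=Q_s[A_{s+\varepsilon}-A_s]$. Expanding the square and using (8), the hypothesis gives
$$\big\|w^{E_\varepsilon}-(1-e^{-\theta\varepsilon})w_2\big\|_2=0 .$$
By continuity in $\varepsilon$, it follows that $M$-almost everywhere,
$$Q_s[A_{s+\varepsilon}-A_s]=(1-e^{-\theta\varepsilon})\,w_2(s)\qquad\text{for all }\varepsilon>0.\tag{15}$$

Since $a\in L^1(Q\otimes ds)$, the quotient $\varepsilon^{-1}(A_{s+\varepsilon}-A_s)$ converges to $a_s$ in that space as $\varepsilon\to0$. Conditional expectation is a contraction and $a_s$ is $\mathcal F_s$-measurable. So (15) implies
$$a=\theta w_2,\quad\text{that is,}\quad\lambda p_1^2=\theta p_2,\qquad M\text{-almost everywhere.}\tag{16}$$

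By Lemma 9, for $M$-almost every $(t,X_t)$, identity (16) holds for almost every $y$. Let $\varphi$ be the generating function of the number of extant descendants of $(t,X_t)$, so that $p_n=y^n\varphi^{(n)}(1-y)/n!$. Then (16) reads $\varphi''=(2\lambda/\theta)(\varphi')^2$ on $(0,1)$. Repeated differentiation gives $\varphi^{(n)}=(n-1)!\,(2\lambda/\theta)^{n-1}(\varphi')^n$. Therefore
$$w_n=\frac1n\,(2a/\theta)^{n-1}\qquad M\text{-almost everywhere.}$$
So the first hypothesis of Lemma 2 holds, with $\beta=-1$, from $M$-almost every starting point.

For the second hypothesis, we must also cover the times at which $a_t=0$. By (16), $\theta w_2(t)-a_t\ge0$ holds $Q\otimes dt$-almost everywhere. By (15), for $M$-almost every starting point,
$$Q_s[w_2(t)]=Q_s[A_T-A_t]=w_2(s)\,e^{-\theta(t-s)} .$$
Hence
$$\int_s^TQ_s[\theta w_2(t)-a_t]\,dt=w_2(s)\int_s^T\theta e^{-\theta(t-s)}dt-w_2(s)\le0 .$$
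So $a_t=\theta w_2(t)$ holds $Q_s\otimes dt$-almost everywhere.

By Lemma 2, from $M$-almost every point the Bernoulli sample conditioned on its size is a critical tree of speed $\theta$. Moreover $w_iw_{k-i}=q_k^\beta(i)S_k$ almost everywhere, with $\beta=-1$. The conclusion follows from (8). ∎

*Proof of Corollary 6.* Necessity in parts 1 and 2 follows from Theorem 4. In part 2, convergence to a Markov branching model implies $\delta\to0$, because (9) keeps the probability of a $4+4$ split bounded below.

In part 3, the hypothesis of Theorem 5 holds with $\theta=\theta_2$. Its conclusion identifies every $q_n$ and every $\theta_n$.

Sufficiency in parts 1 and 3 follows from Proposition 3 and (7), after rescaling time in part 3. For part 2, let $r\to\infty$ in Proposition 3. By (5), $P(N=n\mid N\ge2)$ is proportional to $c_n(r/(1+r))^n$. It tends to $0$ for each $n$, because $\sum c_n=\infty$ when $\beta\ge-1$. ∎

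*Proof of Corollary 7.* For a single process, the proof of Theorem 4 gives $w_n=c_n\rho^{n-1}$ and $w^\tau=\Pi_n^\beta(\tau)w_n$, $M$-almost everywhere. Let $\tau$ be the comb with $m+1$ tips in which every left subtree is a single tip. By (3) and (6),
$$\frac{\rho^m}{\Phi(1)\cdots\Phi(m)}=w^\tau=G^m1=\frac{Q_t[(A_T-A_t)^m]}{m!}\le\frac{(T\sup\lambda)^m}{m!}.$$
If $\beta<0$, then $E[V^j]\to0$, so $\Phi(j)/j\to0$. The inequality then fails for large $m$ wherever $\rho>0$. Hence $\beta=0$. ∎

## Discussion

Take any population satisfying $(\star)$, with any trait space and any time dependence. Sister clades of four tips have nonnegatively correlated shapes. If this one correlation vanishes, then the shapes of samples of every size are fixed by a single number $\beta$, and this number lies between the PDA and Yule values. A negative $\delta$ is incompatible with the whole class $(\star)$, so it can be used to test that class without specifying a trait.

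The empirical value $\beta=-1$ is singled out in two ways. It is the most unbalanced Markov branching law available to large populations. It is also the only one that can carry independent exponential edge lengths. In the second case the mechanism is determined as well. The proofs of Lemma 2 and Theorem 5 give, from $M$-almost every point and for almost every $t>s$,
$$Q_s[a_t^m]=a_s^m\,e^{-\theta h_m(t-s)} .$$
These are the moments of a rate that loses a fraction $z$ of its value at rate $\theta\,dz/z$.

The results have limits. We do not describe the shape laws with $\delta>0$, and we do not claim that real clades follow the process of Proposition 3. Its infinite horizon matters only for exactness: the expected number of events after time $T$ is $2re^{-\Phi(1)T}/\Phi(1)$, so the limits in Corollary 6 are also reached with bounded rates and finite horizons. Exact inheritance at birth cannot be dropped. If both daughters restart at age zero, an age-dependent birth rate can make the four-tip tree balanced with probability close to one [16].

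Let us compare with earlier work. When the trait is constant, the operators $K_t$ act as scalars given $y$, and Proposition 1 with (7) reduces to Lambert's mixture of coalescent point processes [15]. The Markov structure of the successive ancestral lines of a multitype tree appears in [22]. The symmetry of $K$ is a discrete counterpart of the reversibility of Le Gall's snake [17]. Formulas and limit theorems for sample genealogies [5, 8, 11, 13] start from a given process and compute its genealogy, whereas our results decide which genealogies are possible.

The endpoint $\beta=0$ of Proposition 3 is classical, and forward-in-time mechanisms for the PDA shape were given in [21, 24]. Imbalance close to that of real trees was obtained by simulation in [10, 12, 14], and [14] notes that no process of repeated speciation was known to give the law $\beta=-1$. The model of [23] shares a diversification potential between the daughters, and so lies outside $(\star)$. The subordinator with Laplace exponent $h_m$ already occurs in [3], where it describes the size of the clade containing a tagged leaf.

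The closest characterization is that of McCullagh, Pitman and Winkel [20]. They showed that the $\beta$-splitting models are the only binary Markov branching models that are both sampling consistent and of product (Gibbs) form. Here the Markov property, consistency and the product form are all consequences of one condition on eight tips, and the branching dynamics restrict the range of $\beta$. The use of a differential equation such as (12) goes back to Lukacs' characterization of the gamma law [18]. The idea that an equality case in a Cauchy–Schwarz inequality for small subgraphs can force a whole distribution comes from the theory of quasi-random graphs [7].
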